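\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\title[A short solution to Rosick\'y's problem]
{On iterated self-extensions and a short solution to Rosick\'y's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Constr}[Thm]{Construction}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\Mod}{\mathrm{Mod}\textrm{-}}
\newcommand{\Kron}{k(\cdot\!\rightrightarrows\!\cdot)}
\newcommand{\powS}{k[\![x]\!]}
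\newcommand{\powSxy}{k[\![x,y]\!]}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\longrightarrow}
\newcommand{\BS}{Bazzoni and \v{S}\v{t}ov\'\i\v{c}ek}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of \BS: the Kronecker algebra and $k[x,y]$ over an uncountable field, and $\powSxy$ over any field, have $\lambda$-pure global dimension at least two for every infinite regular cardinal $\lambda$. One statement about direct systems settles both the countable and the uncountable case. For uncountable $\lambda$ it also gives their results on discrete valuation domains and on Grothendieck categories which contain a tube or are strictly wild.
\end{abstract}

\maketitle

% ======================================================================
\section*{Introduction}

The purpose of this note is to show by a short argument that the following question of Rosick\'y~\cite{Ros} has a negative answer.

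\begin{Prob}
Does every Grothendieck category have $\lambda$-pure global dimension at most one for some infinite regular cardinal $\lambda$?
\end{Prob}

Trlifaj~\cite{Tr} found counterexamples among the more general locally Grothendieck categories. Braun and G\"obel~\cite{BG} proved that no uncountable $\lambda$ works for abelian groups, where however $\lambda=\aleph_0$ does. The problem was solved by \BS~\cite{BS}, who showed that every $\lambda$ fails for the modules over
\[
\Kron \ \text{ or }\ k[x,y] \quad (k \text{ an uncountable field}),
\qquad \powSxy \quad (k \text{ any field}).
\]
The interest of these examples lies in triangulated categories. Neeman~\cite{Nee2} derived Brown representability for the dual from the fullness of a restricted Yoneda functor, and for the derived categories of these rings none of the standard such functors is full.

For uncountable $\lambda$, the proof in~\cite{BS} starts from Walker's modules $P_\beta$ over a discrete valuation domain. It develops balanced exact sequences, proves that reduced torsion $\lambda$-pure projective modules are complete in the $p^\lambda$-adic topology, and finds a syzygy of $P_\lambda$ which is not complete. The bound is then moved to other rings through accessible subcategories. For $\lambda=\aleph_0$ the proof quotes theorems of Kaplansky~\cite{Kap2}, Osofsky~\cite{Os} and Lenzing~\cite{Len}.

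We keep from~\cite{BS} the idea of testing on $P_\lambda$, and replace the remaining steps by two elementary facts. The first is that Walker's modules can be built directly in the category at hand by iterating one self-extension, and that a morphism $P_\beta\to P_\alpha$ with $\beta>\alpha$ kills the bottom layer (Lemma~\ref{lem:walker}). The second is that a colimit of $\lambda$-pure projective dimension at most one forces a linear relation between the structure maps of the direct system (Proposition~\ref{prop:relation}). For uncountable $\lambda$ the first fact contradicts this relation at once. For $\lambda=\aleph_0$ the relation becomes an impossible equation between polynomials or power series, so the three theorems quoted in~\cite{BS} are not needed either.

Sections~\ref{sec:walker} and~\ref{sec:relation} establish the two facts, and Section~\ref{sec:main} deduces the main theorem. Section~\ref{sec:more} treats the further examples of~\cite{BS}, and Section~\ref{sec:derived} recalls the consequence for derived categories. Numbered references to~\cite{BS} follow its arXiv version.

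% ======================================================================
\section{Iterated self-extensions and Walker's modules}
\label{sec:walker}

Throughout, $\lambda$ is an infinite regular cardinal and $\A$ is a locally finitely presentable Grothendieck category. For the main theorem it suffices to read $\A=\Mod R$.

We call $X\in\A$ \emph{small} if it is $\lambda$-presentable, that is, if $\Hom(X,-)$ preserves $\lambda$-directed colimits. A module is small precisely when it has a presentation with fewer than $\lambda$ generators and relations. Small objects are closed under colimits of diagrams of size less than $\lambda$ \cite[Proposition~1.16]{AR} and under extensions.\footnote{For modules, lift generators and relations. In general, apply the five lemma. For $X$ small and $(Y_i)$ $\lambda$-directed, the map $\varinjlim\Ext^1(X,Y_i)\to\Ext^1(X,\varinjlim Y_i)$ is injective, because a section of a $\lambda$-directed colimit of extensions of $X$ factors through one of them.} An injective resolution of $Y$ shows that $\Ext^n(\bigoplus X_\gamma,Y)=\prod\Ext^n(X_\gamma,Y)$.

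\begin{Def}
An exact sequence $\xi\colon 0\to S\to E\to S\to 0$ is an \emph{admissible self-extension} if $S$ is non-zero and finitely presentable, $\Ext^2(S,S)=0$, and every morphism $E\to S$ vanishes on the subobject $S\subseteq E$.
\end{Def}

\begin{Ex} \label{ex:admissible}
(1) Let $R$ be a commutative ring and $t\in R$ neither a unit nor a zero divisor. Then $E=R/t^2R$ is an admissible self-extension of $S=R/tR$. Indeed, $S$ has projective dimension at most one, and a map $E\to S$ sends $tE$ into $tS=0$.

(2) Let $S$ be finitely presentable, with $\End(S)$ a skew-field and $\Ext^2(S,S)=0$. Then every non-split self-extension of $S$ is admissible. The restriction to $S$ of a morphism $E\to S$ is zero or invertible, and in the latter case the sequence would split.

(3) Modules over the Kronecker algebra $\Kron$, which is hereditary, are pairs of linear maps $V\rightrightarrows W$. Let $S=(k\rightrightarrows k)$ with maps $1$ and $0$, and let $E=(k[x]/(x^2)\rightrightarrows k[x]/(x^2))$ with maps $1$ and $x$. Then $\End(S)=k$ and $E$ is a non-split self-extension of $S$, so (2) applies.
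\end{Ex}

\begin{Constr} \label{constr:walker}
Fix an admissible self-extension $\xi$. By recursion on $\alpha\le\lambda$ we define an object $P_\alpha\supseteq S$ with $\Ext^2(P_\alpha,S)=0$, and a class $\xi_\alpha\in\Ext^1(P_\alpha,S)$ whose restriction to $S$ is $\xi$. Let
\[
0\la S\la P_\alpha\la\bigoplus_{\gamma<\alpha}P_\gamma\la 0
\]
be the extension with class $(\xi_\gamma)_{\gamma<\alpha}$; thus $P_0=S$. The functor $\Ext^2(-,S)$ vanishes on both end terms, hence on $P_\alpha$. Its vanishing on the right-hand term also makes $\Ext^1(P_\alpha,S)\to\Ext^1(S,S)$ surjective, so we can choose $\xi_\alpha$.

The preimage of $\bigoplus_{\gamma<\alpha}P_\gamma$ in $P_\lambda$ is an extension with the same class as $P_\alpha$, and we identify the two. Then $(P_\alpha)_{\alpha<\lambda}$ is an increasing chain with union $P_\lambda$. By induction, $P_\alpha$ is small for every $\alpha<\lambda$.
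\end{Constr}

\begin{Lem} \label{lem:walker}
If $\alpha<\beta\le\lambda$, then every morphism $f\colon P_\beta\to P_\alpha$ vanishes on~$S$.
\end{Lem}

\begin{proof}
We use induction on $\alpha$. The object $P_\alpha$ is a summand of $P_\beta/S$. Take the copy of $S$ in this summand and form its preimage in $P_\beta$. Since $\xi_\alpha$ restricts to $\xi$, this preimage is a copy of $E$, with $S\subseteq E\subseteq P_\beta$.

For $\gamma<\alpha$, let $f_\gamma\colon P_\beta\to P_\gamma$ be the composite of $f$ with the projection $P_\alpha\to P_\alpha/S\to P_\gamma$. By induction, $f_\gamma$ factors through $P_\beta/S$. By induction again, the resulting morphism from the summand $P_\alpha$ to $P_\gamma$ vanishes on its copy of $S$. So $f_\gamma(E)=0$ for all $\gamma<\alpha$, which means that $f(E)\subseteq S$. Admissibility now gives $f(S)=0$.
\end{proof}

\begin{Rem}
For $S=\mathbb{Z}/p$ and suitable $\xi_\alpha$, the $P_\alpha$ are Walker's groups~\cite{W}, which are relatives of Nunke's generalized Pr\"ufer groups~\cite{Nun}. Walker defines them by generators and relations and proves that $P_\alpha/S\cong\bigoplus_{\gamma<\alpha}P_\gamma$. We have taken his formula as the definition. In that setting Lemma~\ref{lem:walker} is the familiar fact that homomorphisms do not decrease heights.
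\end{Rem}

% ======================================================================
\section{An obstruction to $\lambda$-pure projective dimension one}
\label{sec:relation}

A short exact sequence is \emph{$\lambda$-pure} if it stays exact under $\Hom(X,-)$ for all small $X$. The \emph{$\lambda$-pure projective} objects are the summands of coproducts of small objects. Resolutions by these define the \emph{$\lambda$-pure projective dimension} of an object, and its supremum is the \emph{$\lambda$-pure global dimension} of $\A$. Suppose that $0\to K\to T\to M\to0$ is $\lambda$-pure, $T$ is $\lambda$-pure projective and $M$ has dimension at most one. Then $K$ is $\lambda$-pure projective by Schanuel's lemma.

The next proof closes off under countably many finite supports, a device which goes back to Kaplansky~\cite{Kap1,Kap2}.

\begin{Prop} \label{prop:relation}
Let $I$ be a $\lambda$-directed poset with a least element $0$ and no greatest element. Let $(M_i,\,u_{ji}\colon M_i\to M_j)$ be a direct system of small objects over $I$ with $M_0$ finitely presentable, and put $e_i=u_{i0}$. Suppose that $M=\varinjlim M_i$ has $\lambda$-pure projective dimension at most one.

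Then there is a sequence $i_0<i_1<\cdots$ in $I$ with the following property. For each $p\in I$ there are consecutive terms $i=i_n$, $j=i_{n+1}$ and morphisms $f\colon M_p\to M_i$, $g\colon M_j\to M_i$ such that
\begin{equation} \label{eq:relation}
e_i=fe_p+ge_j.
\end{equation}
\end{Prop}

\begin{proof}
Let $T=\bigoplus_{l\in I}M_l$, with inclusions $\iota_l$, and let $K$ be the kernel of the canonical morphism $T\to M$. Define $\theta_i\colon T\to M_i$ to be $u_{il}$ on the summands $M_l$ with $l\le i$, and zero on the others. Put $T_i=\bigoplus_{l\le i}M_l$ and $K_i=T_i\cap\Ker\theta_i$. The sequence $0\to K\to T\to M\to0$ is the $\lambda$-directed colimit of the split exact sequences $0\to K_i\to T_i\to M_i\to0$. So it is $\lambda$-pure, and $K$ is the $\lambda$-directed union of the $K_i$. By the hypothesis, $K$ is a summand of a coproduct $N=\bigoplus_{a\in A}N_a$ of small objects. Let $v\colon N\to K$ be a retraction.

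Each of the morphisms
\[
z_i=\iota_0-\iota_ie_i\colon M_0\la K
\]
lands in $\bigoplus_{a\in F_i}N_a$ for a finite set $F_i\subseteq A$, and each $v(N_a)$ lies in some $K_l$. Hence we can choose $0=i_0<i_1<\cdots$ so that $v(N_a)\subseteq K_{i_{n+1}}$ for all $a\in F_{i_n}$. Let $\varepsilon\colon N\to N$ be the projection onto the sum of the $N_a$ with $a\in\bigcup_nF_{i_n}$. Then $\rho=v\varepsilon|_K\colon K\to K$ satisfies
\[
\rho z_{i_n}=z_{i_n}\ \text{ for all } n,\qquad \Img\rho\subseteq\bigcup_nK_{i_n}.
\]

Now let $p\in I$. Since $M_0$ is finitely presentable, $\rho z_p$ lands in some $K_{i_n}$. Put $i=i_n$, $j=i_{n+1}$ and $\psi=\theta_i\rho\colon K\to M_i$. As $\theta_i$ vanishes on $K_i$ and on the summand $M_j$, we have
\[
\psi z_p=0,\qquad \psi z_j=\theta_iz_j=e_i.
\]
Choose $q\ge p,j$. For $l\le q$, the morphism $d_l=\iota_l-\iota_qu_{ql}\colon M_l\to K$ satisfies $d_le_l=z_q-z_l$. Therefore
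\[
e_i=\psi(z_j-z_p)=(\psi d_p)e_p-(\psi d_j)e_j. \qedhere
\]
\end{proof}

\begin{Thm} \label{thm:uncountable}
Let $\lambda$ be uncountable.
\begin{enumerate}
\item Let $(M_\alpha)_{\alpha<\lambda}$ be a direct system of small objects, with $M_0$ finitely presentable and all structure maps $e_\alpha\colon M_0\to M_\alpha$ non-zero. Suppose that $fe_\beta=0$ whenever $\alpha<\beta$ and $f\colon M_\beta\to M_\alpha$. Then $\varinjlim M_\alpha$ has $\lambda$-pure projective dimension at least two.
\item For every admissible self-extension in $\A$, the object $P_\lambda$ has $\lambda$-pure projective dimension at least two.
\end{enumerate}
\end{Thm}

\begin{proof}
If (1) fails, apply Proposition~\ref{prop:relation} and take $p=\sup_ni_n$. This is less than $\lambda$, because $\lambda$ is regular and uncountable. Both $p$ and $j$ exceed $i$, so \eqref{eq:relation} gives $e_i=0$, a contradiction. Part (2) follows from (1) and Lemma~\ref{lem:walker}.
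\end{proof}

\begin{Rem}
By Example~\ref{ex:admissible}(1), part (2) applies to every commutative domain which is not a field. This includes discrete valuation domains, where it is \cite[Theorem~2.5]{BS}, and $\mathbb{Z}$, where the bound on the global dimension is due to~\cite{BG}. Muro and Ravent\'os~\cite{MR} report a sharper bound announced by \v{S}\v{t}ov\'\i\v{c}ek, namely $n+1$ for the $p$-adic integers and $\lambda=\aleph_n$. We do not address higher bounds here.
\end{Rem}

% ======================================================================
\section{The countable case and the main theorem}
\label{sec:main}

We can now prove \cite[Theorem~3.7]{BS}. For $\lambda=\aleph_0$ we test on submodules of the fraction field and of the generic Kronecker module, the modules studied in~\cite{Kap2,Os,Len}. The idea of picking a prime outside a countable set is Kaplansky's~\cite{Kap2}.

\begin{Thm} \label{thm:main}
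Let $k$ be a field and let $R$ be one of the following rings:
\begin{enumerate}
\item the Kronecker algebra $\Kron$, with $k$ uncountable;
\item $k[x,y]$, with $k$ uncountable;
\item $\powSxy$.
\end{enumerate}
Then $\Mod R$ has $\lambda$-pure global dimension at least two for every infinite regular cardinal $\lambda$.
\end{Thm}

\begin{proof}
For uncountable $\lambda$, combine Theorem~\ref{thm:uncountable}(2) with Example~\ref{ex:admissible}.

Let $\lambda=\aleph_0$. We fix an uncountable set $\Pi$ of pairwise non-associate prime elements of a domain $D$. In case (1), let $D=k[x]$ and $\Pi=\{x-c\mid c\in k\}$. In cases (2) and (3), let $D=R$ and let $\Pi$ consist of the elements $y-w$, where $w$ runs over $xk[x]$ and $x\powS$, respectively. Let $I$ be the poset of finite subsets of $\Pi$, and let $s_i$ be the product of the members of $i\in I$.

In cases (2) and (3), put $M_i=s_i^{-1}R$, inside the fraction field. In case (1), put $M_i=(V_i\rightrightarrows W_i)$, where
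\[
V_i=\{a/s_i\mid a\in k[x],\ \deg a<|i|\},\qquad
W_i=\{a/s_i\mid a\in k[x],\ \deg a\le|i|\},
\]
and the two maps are multiplication by $1$ and by $x$. In every case the $M_i$ are finitely presented and form a direct system under inclusion. The module $M_\emptyset$ is generated by the element $1$, which in case (1) is taken in $W_\emptyset$.

We claim that every morphism $h\colon M_l\to M_i$ satisfies
\begin{equation} \label{eq:divisible}
s_i\,h(1)\in s_lD.
\end{equation}
In cases (2) and (3) this holds because $h(1)=s_l\,h(1/s_l)$. In case (1), each $x-c\in l$ gives an element $1/(x-c)\in V_l$, and $h(1)=(x-c)\,h\bigl(1/(x-c)\bigr)$ since $h$ commutes with the two maps. So the polynomial $s_i\,h(1)$ is divisible by every member of $l$, hence by $s_l$.

Suppose that $\varinjlim M_i$ has pure projective dimension at most one. Apply Proposition~\ref{prop:relation} and take $p=\{\pi\}$, where $\pi\in\Pi$ lies outside the countable set $\bigcup_ni_n$. We obtain $i\subsetneq j$ with $\pi\notin j$, and an equation $1=f(1)+g(1)$ in $M_i$. Multiplying by $s_i$ and using \eqref{eq:divisible}, we get
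\[
s_i=\pi a+s_jb\qquad\text{with } a,b\in D,\quad s_jb=s_i\,g(1).
\]

In case (1), $s_i\,g(1)$ has degree at most $|i|$, while $s_j$ has degree $|j|>|i|$. So $b=0$ and $\pi$ divides $s_i$, contrary to $\pi\notin i$.

In cases (2) and (3), write $s_j=s_it$ with $t\in(x,y)$. Then $s_i(1-tb)=\pi a$. The prime $\pi$ does not divide $s_i$, so it divides $1-tb$. Since $\pi\in(x,y)$, this gives $1\in(x,y)$, which is absurd.
\end{proof}

% ======================================================================
\section{Tubes and strictly wild categories}
\label{sec:more}

The wider supply of examples in \cite[Theorem~4.1]{BS} needs little further work.

\begin{Thm}
Let $\lambda$ be uncountable. If $\A$ contains a tube or is strictly wild, then its $\lambda$-pure global dimension is at least two.
\end{Thm}

The terminology is that of~\cite{BS}. To \emph{contain a tube} is to have a finitely presentable object $S$ such that $\End(S)$ is a skew-field, $\Ext^1(S,S)$ is one-dimensional over it on both sides, and $\Ext^2(S,S)=0$. To be \emph{strictly wild} is to admit, for some field $k$ and every finite dimensional $k$-algebra, a fully faithful functor from the finite dimensional modules to the finitely presentable objects of $\A$.

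\begin{proof}
If $\A$ contains a tube, apply Example~\ref{ex:admissible}(2) and Theorem~\ref{thm:uncountable}(2). Here we use of $\Ext^1(S,S)$ only that it is non-zero.

If $\A$ is strictly wild, let $\Phi$ be a functor as above for the Kronecker algebra. Extend it to all modules by $\Phi X=\varinjlim\Phi X'$, where $X'$ runs over the finite dimensional submodules of $X$. The extension is fully faithful, because each $\Phi X'$ is finitely presentable and so
\[
\Hom(\Phi X,\Phi Y)=\varprojlim_{X'}\varinjlim_{Y'}\Hom(X',Y')=\Hom(X,Y).
\]
In particular, it preserves and reflects zero morphisms.

Let $(P_\alpha)_{\alpha<\lambda}$ be the chain of Kronecker modules obtained from Example~\ref{ex:admissible}(3). Each $P_\alpha$ has dimension less than $\lambda$. Hence $\Phi P_\alpha$ is a directed colimit of fewer than $\lambda$ finitely presentable objects, and is small. By Lemma~\ref{lem:walker} and full faithfulness, the system $(\Phi P_\alpha)_{\alpha<\lambda}$ satisfies the hypotheses of Theorem~\ref{thm:uncountable}(1).
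\end{proof}

% ======================================================================
\section{The application to derived categories}
\label{sec:derived}

Let $\mathbf{D}(R)^\lambda$ be the category of $\lambda$-compact objects in the derived category of $R$. The restricted Yoneda functor $H_\lambda$ sends $X\in\mathbf{D}(R)$ to $\Hom(-,X)|_{\mathbf{D}(R)^\lambda}$. Its fullness is known as Adams $\lambda$-representability for morphisms.

The passage from modules to $H_\lambda$ rests on the following known result. If $R$ is right noetherian of finite global dimension and $H_\lambda$ is full, then $\Mod R$ has $\lambda$-pure global dimension at most one. For $\lambda=\aleph_0$ this is \cite[Lemma~4.1]{Nee1} together with \cite[Proposition~1.4]{CKN}. For uncountable $\lambda$ it is proved in \cite[Section~3]{MR}, for every ring over which kernels of maps between small modules are small. The rings of Theorem~\ref{thm:main} are noetherian of finite global dimension, so we recover \cite[Corollary~5.7]{BS}.

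\begin{Cor}
If $R$ is one of the rings in Theorem~\ref{thm:main}, then $H_\lambda$ is not full for any infinite regular cardinal $\lambda$. \qed
\end{Cor}

% ======================================================================
\end{document}
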